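\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\CN}{\mathcal N}
\newcommand{\K}{\mathbb K}
\newcommand{\KK}{\mathfrak K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\w}{\omega}
\newcommand{\Ub}{\overline U}
\newcommand{\pr}[2]{(#1\,|\,#2)}

\begin{document}

\title[Twisting elements and dual bases]
{Twisting elements, dual bases, and\\ two-parameter quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Benkart and Witherspoon that
the canonical element of the Hopf pairing of $U_{r,s}(\mathfrak{sl}_n)$
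at roots of unity is a twisting element. In dual bases, the twisting
equation becomes the rule for moving the negative part of the quantum
group past the positive part. We also identify the degenerate
parameters at which the original statement must be modified.
\end{abstract}

\maketitle

\section{Introduction}

Giaquinto and Zhang \cite{GZ} showed that a twisting element for a
bialgebra gives a new associative product on each of its module
algebras. Benkart and Witherspoon \cite{BW} obtained such elements from
the two-parameter quantum group $U=U_{r,s}(\mathfrak{sl}_n)$ when $r$
and $s$ are roots of unity. Their element is $F=\sum_a v_a\ot u_a$,
where $\{v_a\}$ and $\{u_a\}$ are dual bases of truncations of $U^-$
and $U^+$. Their main theorem \cite[Thm.~4.15]{BW} states that $F$
satisfies the twisting equation on a category $\CN$ of weight modules.
It yields both a twisting element for the restricted quantum group and
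a universal deformation formula.

The proof in \cite{BW} follows Jantzen \cite[Ch.~7]{J}. It combines $F$
with an operator defined on weight spaces, shows that the result is a
module map, establishes the quantum Yang--Baxter equation and the
hexagon identities, and then removes the auxiliary operator. Shorter
arguments are known in related settings. If an $R$-matrix is already
available, one can cancel its Cartan factor, as in
\cite[Thm.~3.15]{BW} and \cite[Prop.~5.3]{ER}. One can also proceed as
Lusztig does for the quasi-$R$-matrix \cite[\S\S4.1--4.2]{L}, by
proving that it intertwines two coproducts and computing the coproducts
of its two tensor factors.

The proof given here needs no intertwining property and no formula for
the coproducts of $F$. We use duality to move all the structure on each
side of the twisting equation into the middle tensor factor. What
remains there is the familiar commutation rule between $U^-$ and $U^+$,
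which we verify from the defining relations. Weights, $R$-matrices, and
the antipode play no part.

The commutation rule is the cross relation of Drinfeld's double
\cite{D}. For a finite-dimensional Hopf algebra it is well known to be
equivalent to the Yang--Baxter equation for the canonical element (see
\cite[\S2.3]{DM}), and Kashaev \cite{K} treats the pentagon equation in
the Heisenberg double in the same spirit. We borrow this idea. Our
observation is that it applies directly to the twisting equation, with
dual bases of $U^-$ and $U^+$ alone, although these are only one-sided
coideals.

Section 2 contains the definitions, and Section 3 the proof of the
twisting equation. In Section 4 we apply it to the element of
\cite{BW} and recover the consequences drawn there. We also show that
$F$ acts invertibly, a point left open in \cite{BW}. In Section 5 we
examine two degenerate families of parameters admitted by the
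hypotheses of \cite{BW}. In the first, $F$ is not defined. In the
second, where $\{r,s\}=\{1,-1\}$ and $n\geq4$, the PBW basis assumed in
\cite{BW} fails to span and the conclusion is false. Thus we prove the
theorem for every choice of parameters for which it holds. Remark
\ref{rem:general} supplies a version valid for all parameters.

Throughout, $\K$ is a field, and $r,s$ are distinct nonzero elements of
$\K$. In Sections 4 and 5 we assume, as in \cite{BW}, that $\K$ has
characteristic $0$ and that $r$ and $s$ are roots of unity.

\section{Twisting elements and the Hopf pairing}

Let $H$ be a bialgebra, with coproduct written
$\Delta(h)=\sum h_{(1)}\ot h_{(2)}$ and counit $\epsilon$. An element
$F\in H\ot H$ is a {\em twisting element} for a category of $H$-module
algebras if
\begin{gather}
(\epsilon\ot\id)(F)=1=(\id\ot\epsilon)(F),\label{tw1}\\
\bigl[(\Delta\ot\id)(F)\bigr](F\ot1)=\bigl[(\id\ot\Delta)(F)\bigr](1\ot F)
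\label{tw2}
\end{gather}
as operators on $A$ and on $A\ot A\ot A$, respectively, for each object
$A$. If $\mu$ is the multiplication of $A$, then $\mu\circ F$ is an
associative multiplication with the same identity element
(\cite[Thm.~1.3]{GZ}, \cite[Thm.~2.5]{BW}).

For $1\leq i,j<n$, set $q_{ii}=rs^{-1}$, $q_{i,i+1}=s$,
$q_{i+1,i}=r^{-1}$, and $q_{ij}=1$ if $|i-j|>1$. The algebra
$U=U_{r,s}(\mathfrak{sl}_n)$ has generators
$e_i,f_i,\w_i^{\pm1},(\w_i')^{\pm1}$ $(1\leq i<n)$ and the following
relations.
\begin{itemize}
\item[(R1)] The invertible elements $\w_i,\w_j'$ commute with one another.
\item[(R2)] $\w_ie_j=q_{ij}e_j\w_i$ and $\w_if_j=q_{ij}^{-1}f_j\w_i$.
\item[(R3)] $\w_i'e_j=q_{ji}^{-1}e_j\w_i'$ and $\w_i'f_j=q_{ji}f_j\w_i'$.
\item[(R4)] $[e_i,f_j]=\delta_{ij}(\w_i-\w_i')/(r-s)$.
\item[(R5)] $[e_i,e_j]=[f_i,f_j]=0$ if $|i-j|>1$.
\item[(R6)] $e_i^2e_{i+1}-(r+s)e_ie_{i+1}e_i+rs\,e_{i+1}e_i^2=0$,\\
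$e_ie_{i+1}^2-(r+s)e_{i+1}e_ie_{i+1}+rs\,e_{i+1}^2e_i=0$.
\item[(R7)] The relations (R6) with $f,r^{-1},s^{-1}$ in place of $e,r,s$.
\end{itemize}
It is a Hopf algebra in which $\w_i,\w_i'$ are group-like and
$$\Delta(e_i)=e_i\ot1+\w_i\ot e_i,\qquad
\Delta(f_i)=1\ot f_i+f_i\ot\w_i'.$$
It is graded by the root lattice $Q=\bigoplus_i\mathbb Z\alpha_i$, with
$\deg e_i=\alpha_i=-\deg f_i$ and $\deg\w_i=\deg\w_i'=0$.

Let $U^+$, $U^-$, $B$, and $B'$ be the subalgebras generated by the
$e_i$, by the $f_i$, by the $e_i,\w_i$, and by the $f_i,\w_i'$,
respectively. Then $B$ and $B'$ are subbialgebras, and
\begin{equation}\label{coideal}
\Delta(U^+)\subseteq B\ot U^+,\qquad \Delta(U^-)\subseteq U^-\ot B'.
\end{equation}
By \cite[Lem.~2.2]{BW1}, there is a bilinear form on $B'\times B$ such
that $\pr1x=\epsilon(x)$, $\pr y1=\epsilon(y)$,
\begin{align}
\pr{yy'}{x}&=\sum\pr y{x_{(1)}}\pr{y'}{x_{(2)}},\label{p1}\\
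\pr y{xx'}&=\sum\pr{y_{(2)}}x\pr{y_{(1)}}{x'}\label{p2}
\end{align}
for $x,x'\in B$ and $y,y'\in B'$, and whose values on generators are
$$\pr{f_i}{e_j}=\frac{\delta_{ij}}{s-r},\qquad
\pr{\w_i'}{\w_j}=q_{ji},\qquad \pr{f_i}{\w_j}=\pr{\w_i'}{e_j}=0.$$
These rules imply that homogeneous elements pair to zero unless their
degrees sum to zero.

\section{Twisting elements from dual bases}

We begin with the commutation rule. It is standard, but we prove it in
full, since it is the only ingredient of the argument that involves
the relations of $U$.

\begin{lem}\label{lem:cross}
For all $y\in B'$ and $x\in B$,
\begin{equation}\label{cross}
\sum\pr{y_{(1)}}{x_{(1)}}\,y_{(2)}x_{(2)}
=\sum x_{(1)}y_{(1)}\,\pr{y_{(2)}}{x_{(2)}}.
\end{equation}
\end{lem}

\begin{proof}
The identity is clear if $x=1$ or $y=1$. For $(y,x)$ equal to
$(\w_i',\w_j)$, $(f_i,\w_j)$, or $(\w_i',e_j)$, it is one of the
relations (R1), (R2), (R3). For $(f_i,e_j)$ it reads
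$$f_ie_j+\frac{\delta_{ij}}{s-r}\,\w_i'
=e_jf_i+\frac{\delta_{ij}}{s-r}\,\w_j,$$
which is (R4).

Let $C$ be the subcoalgebra spanned by $1$ and the $e_j,\w_j$. If $y$
and $y'$ satisfy (\ref{cross}) for all $x\in C$, then so does $yy'$,
because by (\ref{p1}) the left side for $(yy',x)$ is
\begin{align*}
\sum\pr{y_{(1)}}{x_{(1)}}\,y_{(2)}\,\pr{y'_{(1)}}{x_{(2)}}\,y'_{(2)}x_{(3)}
&=\sum\pr{y_{(1)}}{x_{(1)}}\,y_{(2)}x_{(2)}\,y'_{(1)}\pr{y'_{(2)}}{x_{(3)}}\\
&=\sum x_{(1)}y_{(1)}y'_{(1)}\pr{y_{(2)}}{x_{(2)}}\pr{y'_{(2)}}{x_{(3)}},
\end{align*}
and this is the right side. Hence (\ref{cross}) holds on $B'\times C$.
Likewise, if $x$ and $x'$ satisfy (\ref{cross}) for all $y\in B'$, then
so does $xx'$, by (\ref{p2}) and
\begin{align*}
\sum\pr{y_{(1)}}{x'_{(1)}}\pr{y_{(2)}}{x_{(1)}}\,y_{(3)}x_{(2)}x'_{(2)}
&=\sum x_{(1)}\pr{y_{(1)}}{x'_{(1)}}\,y_{(2)}x'_{(2)}\,\pr{y_{(3)}}{x_{(2)}}\\
&=\sum x_{(1)}x'_{(1)}y_{(1)}\pr{y_{(2)}}{x'_{(2)}}\pr{y_{(3)}}{x_{(2)}}.
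\end{align*}
As $C$ generates $B$, the lemma follows.
\end{proof}

Now let $J$ be a two-sided ideal of $U$, and write $\equiv$ for
equality of images in $U/J$ or in a tensor power of $U/J$. We say that
finite families $u_a\in U^+$ and $v_a\in U^-$ are {\em dual modulo $J$}
if
\begin{equation}\label{dual}
x\equiv\sum_a\pr{v_a}x\,u_a\quad\text{and}\quad
y\equiv\sum_a\pr y{u_a}\,v_a
\qquad(x\in U^+,\ y\in U^-).
\end{equation}
For such families, a multiplication in one factor of $\sum_av_a\ot u_a$
can be exchanged for its adjoint in the other.

\begin{lem}\label{lem:slide}
If $\{u_a\}$ and $\{v_a\}$ are dual modulo $J$, then for $y\in U^-$ and
$x\in U^+$,
\begin{itemize}
\item[(i)] $\sum yv_a\ot u_a\equiv
\sum v_a\ot\pr y{u_{a(1)}}\,u_{a(2)}$,
\item[(ii)] $\sum v_{b(1)}\pr{v_{b(2)}}x\ot u_b\equiv\sum v_b\ot xu_b$.
\end{itemize}
\end{lem}

\begin{proof}
By (\ref{coideal}), all first factors lie in $U^-$ and all second
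factors in $U^+$, so we may expand them by (\ref{dual}). By (\ref{p1}),
both sides of (i) become $\sum_{a,b}\pr{yv_a}{u_b}\,v_b\ot u_a$. By
(\ref{p2}), both sides of (ii) become
$\sum_{a,b}\pr{v_b}{xu_a}\,v_a\ot u_b$.
\end{proof}

\begin{thm}\label{thm:main}
If $\{u_a\}$ and $\{v_a\}$ are dual modulo $J$, then
$F=\sum_av_a\ot u_a$ satisfies {\rm(\ref{tw1})} and {\rm(\ref{tw2})}
modulo $J$.
\end{thm}

\begin{proof}
Taking $x=y=1$ in (\ref{dual}) gives (\ref{tw1}). For (\ref{tw2}), we
apply in turn Lemma \ref{lem:slide}(i) with $y=v_{b(1)}\in U^-$, Lemma
\ref{lem:cross}, and Lemma \ref{lem:slide}(ii) with
$x=u_{a(2)}\in U^+$:
\begin{align*}
\bigl[(\Delta\ot\id)(F)\bigr](F\ot1)
&=\sum v_{b(1)}v_a\ot v_{b(2)}u_a\ot u_b\\
&\equiv\sum v_a\ot\pr{v_{b(1)}}{u_{a(1)}}\,v_{b(2)}u_{a(2)}\ot u_b\\
&=\sum v_a\ot u_{a(1)}v_{b(1)}\,\pr{v_{b(2)}}{u_{a(2)}}\ot u_b\\
&\equiv\sum v_a\ot u_{a(1)}v_b\ot u_{a(2)}u_b\\
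&=\bigl[(\id\ot\Delta)(F)\bigr](1\ot F).\qedhere
\end{align*}
\end{proof}

\begin{rem}\label{rem:general}
Dual families exist for all $r\neq s$ if we allow them to be infinite.
Let $N^\pm\subseteq U^\pm$ be the radicals of the pairing on
$U^-\times U^+$, and let $J$ be the ideal they generate. Choose
homogeneous elements lifting dual bases of $U^-/N^-$ and $U^+/N^+$.
Then (\ref{dual}) holds. Once the degrees of the first and third tensor
factors are fixed, every sum in the proof of Theorem \ref{thm:main} is
finite, so the proof applies degree by degree. Therefore (\ref{tw2})
holds on modules annihilated by $N^\pm$ in which each vector is
annihilated by all but finitely many homogeneous components of $U^+$.
This includes the case that $rs^{-1}$ is not a root of unity, discussed
at the end of \cite[\S4]{BW}, where $N^\pm=0$.
\end{rem}

\section{Twisting elements and deformation formulas\\ at roots of unity}

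Let $\ell$ be the least common multiple of the orders of $r$ and $s$.
Define $\E_{j,j}=e_j$, $\F_{j,j}=f_j$, and for $i>j$,
$$\E_{i,j}=e_i\E_{i-1,j}-r^{-1}\E_{i-1,j}e_i,\qquad
\F_{i,j}=f_i\F_{i-1,j}-s\F_{i-1,j}f_i.$$
A monomial in the $\E_{i,j}$, or in the $\F_{i,j}$, is {\em ordered} if
the pairs $(i,j)$ weakly increase in lexicographic order. Let $\Ub^+$
and $\Ub^-$ be the spans of the ordered monomials in which every
exponent is less than $\ell$. The element considered in
\cite[(4.4)]{BW} is
\begin{equation}\label{F}
F=\sum_av_a\ot u_a,
\end{equation}
where $\{u_a\}$ is a homogeneous basis of $\Ub^+$ and $\{v_a\}$ is the
dual basis of $\Ub^-$.

This definition presupposes that $\Ub^-$ and $\Ub^+$ are
nondegenerately paired, and we assume so. In \cite{BW} nondegeneracy is
taken from \cite{BW2}, under a coprimality condition (see Example
\ref{ex:undefined}); we have no other use for that condition. With
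$q=rs^{-1}$, the rule (\ref{p1}) gives
\begin{equation}\label{factorial}
\pr{f_1^k}{e_1^k}=(s-r)^{-k}\prod_{p=1}^k(1+q+\cdots+q^{p-1}).
\end{equation}
This must be nonzero for $k<\ell$, so $q$ has order exactly $\ell$. In
particular, $r+s=0$ only when $\ell=2$.

\medskip
{\em For the rest of this section, we assume that $n\leq3$ if $\ell=2$.
Example \ref{ex:false} shows that the theorem is false otherwise.}
\medskip

We quote two structural facts, both of which are also taken as given
in \cite{BW}. First, the ordered monomials span $U^+$ and $U^-$
\cite{BKL}. Second, by \cite[(2.24) and the text following it]{BW2},
there are scalars $\kappa,\kappa'$ such that
\begin{equation}\label{powers}
\begin{split}
\Delta(\E_{i,j}^\ell)&=\E_{i,j}^\ell\ot1+\w_{i,j}^\ell\ot\E_{i,j}^\ell
+\kappa\sum_{p=j}^{i-1}\E_{i,p+1}^\ell\w_{p,j}^\ell\ot\E_{p,j}^\ell,\\
\Delta(\F_{i,j}^\ell)&=1\ot\F_{i,j}^\ell+\F_{i,j}^\ell\ot(\w'_{i,j})^\ell
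+\kappa'\sum_{p=j}^{i-1}\F_{p,j}^\ell\ot\F_{i,p+1}^\ell(\w'_{p,j})^\ell,
\end{split}
\end{equation}
where $\w_{i,j}=\w_j\cdots\w_i$ and $\w'_{i,j}=\w'_j\cdots\w'_i$. All
we need from (\ref{powers}) is that each tensor factor has degree in
$\ell Q$.

Let $J$ be the ideal of $U$ generated by the $\E_{i,j}^\ell$ and
$\F_{i,j}^\ell$. The degree argument in the next proof is that of
\cite[Prop.~3.8]{BW}.

\begin{lem}\label{lem:dual}
The bases in {\rm(\ref{F})} are dual modulo $J$.
\end{lem}

\begin{proof}
By (R3), $B'$ is spanned by elements of degree $0$ and elements $yf_k$
with $y\in B'$. The former are orthogonal to $\E_{i,j}^\ell$ by degree.
So are the latter, by (\ref{p1}) and (\ref{powers}), because
$\alpha_k\notin\ell Q$. By (\ref{p2}), any monomial having
$\E_{i,j}^\ell$ as a factor is then orthogonal to $B'$. For such a
monomial $x$, both sides of the first congruence in (\ref{dual}) lie in
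$J$. The remaining ordered monomials lie in $\Ub^+$, where that
congruence is an equality. The second congruence is proved in the same
way, with the roles of (\ref{p1}) and (\ref{p2}) exchanged.
\end{proof}

Let $\KK$ be a commutative $\K$-algebra. The category $\CN$ of
\cite{BW} consists of the $\KK$-modules with a $\KK$-linear action of
$U$ that are free over $\KK$, are direct sums of simultaneous
eigenspaces for the $\w_i,\w_i'$, and are annihilated by $J$. We obtain
\cite[Thm.~4.15]{BW} using only the last of these conditions.

\begin{thm}\label{thm:BW}
Let $M,M',M''$ be $\KK$-modules with $\KK$-linear actions of $U$, each
annihilated by $J$. Then the element $F$ of {\rm(\ref{F})} satisfies
$$\bigl[(\Delta\ot\id)(F)\bigr](F\ot1)
=\bigl[(\id\ot\Delta)(F)\bigr](1\ot F)$$
on $M\ot_\KK M'\ot_\KK M''$. Moreover, $F$ is a twisting element for
every category of module algebras contained in $\CN$.
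\end{thm}

\begin{proof}
The action on the triple tensor product factors through
$(U/J)^{\ot3}$. Apply Lemma \ref{lem:dual} and Theorem \ref{thm:main}.
\end{proof}

The restricted quantum group $\mathfrak u$ is the quotient of $U$ by
the Hopf ideal generated by $J$ and the elements $\w_i^\ell-1$,
$(\w_i')^\ell-1$. Parts (i) and (ii) below are Theorems 3.15 and 5.1 of
\cite{BW}.

\begin{cor}\label{cor}
Let $F$ be as in {\rm(\ref{F})}.
\begin{itemize}
\item[(i)] The image of $F$ in $\mathfrak u\ot\mathfrak u$ is a
twisting element for all $\mathfrak u$-module algebras.
\item[(ii)] Let $\KK=\K((t))$. Then $F$ is a universal deformation
formula for any category of module algebras in $\CN$ on which the terms
of $F-1\ot1$ raise the order in $t$. In particular, if $A((t))$ is such
a module algebra, then $\mu\circ F$ is a formal deformation of $A$.
\item[(iii)] $F$ acts invertibly on $M\ot_\KK M'$ for all $M,M'$ in
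$\CN$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) holds because $J$ maps to zero in $\mathfrak u$. In (ii), a
universal deformation formula is by definition a twisting element of
the stated form. The product $\mu\circ F$ is then associative,
preserves $A[[t]]$, and agrees with $\mu$ modulo $t$. For (iii), note
that by (\ref{dual}) all but finitely many homogeneous components of
$U^+$ lie in $J$. The second tensor factors of $F-1\ot1$ have positive
degree, so $F-1\ot1$ is nilpotent modulo $J$.
\end{proof}

\section{Degenerate parameters}

Nothing in this section is needed for the preceding proofs. Its purpose
is to show that no case of \cite[Thm.~4.15]{BW} has been lost.

\begin{ex}\label{ex:undefined}
Write $r=\theta^c$ and $s=\theta^d$, with $\theta$ a primitive $\ell$th
root of unity. The condition imposed in \cite{BW} is that
$$c^{n-1}-c^{n-2}d+\cdots+(-1)^{n-1}d^{n-1}$$
be relatively prime to $\ell$. It holds for $n=3$, $\ell=4$, $c=1$,
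$d=3$. Here, however, $rs^{-1}=-1$, so $\pr{f_1^2}{e_1^2}=0$ by
(\ref{factorial}). There is no dual basis in degree $2\alpha_1$, and
$F$ is not defined. The nondegeneracy result of \cite{BW2} should be
read with the additional hypothesis that $rs^{-1}$ has order $\ell$, as
it is stated by Pereira \cite[Lem.~2.2]{P}.
\end{ex}

The second example reflects the known fact that in type $A_3$ at $-1$,
the radical of the pairing has a generator besides the Serre relations
and the powers of root vectors (see \cite[Ex.~6.1.5]{Le}).

\begin{ex}\label{ex:false}
Let $\ell=2$, so that $\{r,s\}=\{1,-1\}$, and let $n\geq4$ and
$\KK=\K$. The coprimality condition holds. We show that (\ref{tw2})
fails on $\CN$.

Let $J^-\subseteq U^-$ and $J^+\subseteq U^+$ be the ideals generated
by the $\F_{i,j}^2$ and by the $\E_{i,j}^2$, and let $U^0$ be the
subalgebra generated by the $\w_i^{\pm1},(\w_i')^{\pm1}$. For $i>j$,
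relation (R5) gives $\F_{i,j}=\F_{i,j+1}f_j-sf_j\F_{i,j+1}$. From this,
(R2)--(R5), and $s^2=1$, we obtain $[e_k,f_j^2]=0$ and
\begin{align*}
[e_k,\F_{i,j}]&=\delta_{ki}\,\F_{i-1,j}\w_i-\delta_{kj}\,\w_j'\F_{i,j+1},\\
[e_k,\F_{i,j}^2]&=\delta_{ki}\,[f_i,\F_{i-1,j}^2]\w_i
-\delta_{kj}\,\w_j'[\F_{i,j+1}^2,f_j].
\end{align*}
Thus $[e_k,J^-]\subseteq J^-U^0$. The anti-isomorphism
$U_{s,r}\to U_{r,s}$ exchanging $e_i$ with $f_i$ and $\w_i$ with
$\w_i'$ takes $\F_{i,j}$ to a nonzero multiple of $\E_{i,j}$, so also
$[f_k,J^+]\subseteq U^0J^+$. Consider the Verma module $U^-m\cong U^-$,
with $e_im=0$ and $\w_im=\w_i'm=m$. The first inclusion shows that
$J^-m$ is a submodule, and the second that $J^+$ annihilates $U^-m$.
Hence $M=U^-m/J^-m$ belongs to $\CN$.

Since $r+s=0$, the word $f_3f_2f_1f_2$ contains no word that occurs in
(R5), (R7), or any $\F_{i,j}^2$. Its coefficient is therefore a
well-defined linear functional $\lambda$ on $M$. An ordered monomial of
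degree $-(\alpha_1+2\alpha_2+\alpha_3)$ must begin with some $\F_{i,j}$
having $i\leq2$, so none of its words begins with $f_3$. Thus $\lambda$
vanishes on all ordered monomials. In particular, they do not span
$U^-$, and $\lambda(\Ub^-m)=0$.

Let $V\in\CN$ be the natural module, with a basis of weight vectors
$w_1,\dots,w_n$ such that $e_iw_j=\delta_{i+1,j}w_i$ and
$f_iw_j=\delta_{ij}w_{i+1}$. Apply (\ref{tw2}) to
$m\ot w_3\ot w_4\in M\ot V\ot V$, and take the coefficient of
$w_1\ot w_2$. The right side gives an element of $\Ub^-m$. The left
side gives a nonzero multiple of $y_2y_1m$, where $y_i\in U^-$ has
degree $-(\alpha_i+\alpha_{i+1})$ and is determined by
$$\pr{y_i}{e_ie_{i+1}}=1,\qquad\pr{y_i}{e_{i+1}e_i}=0.$$
By (\ref{p1}), $y_i$ is a nonzero multiple of $f_{i+1}f_i-rf_if_{i+1}$.
Hence $\lambda(y_2y_1m)\neq0$, and the two sides differ.
\end{ex}

In both examples, Remark \ref{rem:general} provides a correct
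statement: one takes dual bases modulo the radicals of the pairing, and
requires the radicals to annihilate the modules.

\end{document}
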